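\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bba}{\mathbf a}
\newcommand{\bbc}{\mathbf c}
\newcommand{\bbh}{\mathbf h}
\newcommand{\bbm}{\mathbf m}
\newcommand{\bbu}{\mathbf u}
\newcommand{\bbv}{\mathbf v}
\newcommand{\bbw}{\mathbf w}
\newcommand{\bbx}{\mathbf x}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\pf}{\mathrm{PF}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ncone}{\mathrm{ncone}}
\newcommand{\ssigma}{\tilde\sigma}
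\newcommand{\sbp}{\mathcal{SBP}}
\DeclareMathOperator{\type}{type}

\title[Parking function polytopes as projections]{Parking Function Polytopes as Projections of Permutohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Thawinrak described the vertices and normal cones of the parking function polytope $\pf(\bbu)$, for any non-decreasing nonnegative vector $\bbu$, by skewed binary partitions. We give a short, self-contained proof of their theorem. Once $\bbu$ is padded with zeros, $\pf(\bbu)$ is a coordinate projection of a permutohedron, and a single use of the rearrangement inequality produces the normal cones and selects the vertices. The same formula gives their classification of the cones of all dimensions, without the bipartite graphs used in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonzero real vector $\bbu=(u_1,\dots,u_n)$ with $0\le u_1\le\dots\le u_n$. A point of $\R^n_{\ge0}$ is a \emph{$\bbu$-parking function} if, for each $i$, its $i$th smallest coordinate is at most $u_i$. The convex hull of these points is the \emph{parking function polytope} $\pf(\bbu)$.

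For $\bbu=(0,1,\dots,n-1)$, this is a translate of the convex hull of the parking functions of Konheim and Weiss \cite{KW}. Stanley \cite{Sta} asked about its faces, volume and lattice points, and Amanbayeva and Wang \cite{AW} supplied answers. Strictly increasing integer vectors $\bbu$ were treated by Hanada et al.\ \cite{HLV} and Bayer et al.\ \cite{Bayer}, and the closely related partial permutohedra in \cite{HS,BS,Beh}. Liu and Thawinrak \cite{LT} allowed arbitrary $\bbu$. Their main theorem \cite[Theorem~5.16]{LT} indexes the vertices of $\pf(\bbu)$ by certain \emph{skewed binary partitions} and identifies the normal cone at each vertex with the cone of its partition. They then determine which partitions index the remaining cones of the normal fan \cite[Proposition~5.20]{LT}.

\medskip\noindent\textbf{Main contributions.}
We reprove both results in full generality, as Theorem~\ref{thm:main} and Corollary~\ref{cor:sbp}. Everything follows from one observation.

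\begin{prop}\label{prop:projection}
Let $W$ be the set of rearrangements of $(0,\dots,0,u_1,\dots,u_n)\in\R^{2n+1}$, and let $\pi$ be the projection onto the last $n$ coordinates. Then $\pf(\bbu)=\conv(\pi(W))$.
\end{prop}

The proof of the main theorem in \cite{LT} has four parts: an induction that finds a finite generating set, a proof that the proposed cones cover $\R^n$, a strict inequality between each proposed vertex and all the others, and a criterion for recognizing normal fans adapted from \cite{CL}. Proposition~\ref{prop:projection} replaces the induction and makes the other three parts unnecessary. In $\R^{2n+1}$, erasing an entry of $\bbu$ or restoring it is just an exchange of two coordinates, so the rearrangement inequality gives the exact normal cone at every point of $\pi(W)$. The vertices are the points where that cone has interior. For faces of higher dimension, it is enough to record the least and greatest value of each coordinate. This replaces the bipartite graph criterion \cite[Theorem~3.7]{LT} and the case analysis built on it.

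The other established route is through polymatroids, where vertices come from Edmonds' greedy algorithm \cite{Edm} and carry the partial orders of Bixby, Cunningham and Topkis \cite{BCT}. That route first requires an inequality description of $\pf(\bbu)$, which is proved for strictly increasing integer vectors in \cite{Bayer} and is deduced from the main theorem in \cite{LT}. We use neither the inequality description nor submodularity.

The individual ingredients are not new. The rearrangement inequality \cite[Theorem~368]{HLP} is also used in \cite{LT}, in $n$ variables. Padding is the vector form of the classical completion of a doubly substochastic matrix to a doubly stochastic one \cite[Chapter~2]{MOA}. Heuer and Striker \cite{HS} project the polytope of doubly substochastic matrices onto a partial permutohedron, and liftings by one extra coordinate appear in \cite{BS,Beh,Bayer,LT}. It is standard that projecting a polytope slices its normal fan \cite[Chapter~7]{Zie}. The merging of adjacent levels in Section~\ref{sec:fan} parallels Agnarsson's treatment of permutohedra with repeated entries \cite{Agn}. Our contribution is to combine these ideas into a direct derivation of the normal fan of $\pf(\bbu)$.

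\subsection*{Paper organization}
Section~\ref{sec:prelim} collects background, and Section~\ref{sec:sbp} recalls the notation of \cite{LT}. The main theorem is proved in Section~\ref{sec:vertices}. The rest of Section~\ref{sec:faces} treats the other faces and draws consequences. The $h$-polynomial and Ehrhart formulas of \cite{LT} are not revisited.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $[n]=[1,n]$.

\subsection{Polytopes}
Let $P=\conv(S)$ with $S\subset\R^n$ finite. If $F$ is a point or a nonempty face of $P$, its \emph{normal cone} $\ncone(F,P)$ consists of the vectors $\bbc$ such that every point of $F$ maximizes $\bbc\cdot\bbx$ over $P$. These cones form the \emph{normal fan} $\Sigma(P)$. We use the following basic facts \cite{Zie}.
\begin{itemize}
\item Each face is the convex hull of the points of $S$ that it contains.
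\item A point of $P$ is a vertex exactly when its normal cone has nonempty interior.
\item For nonempty faces, $F\subseteq G$ if and only if $\ncone(G,P)\subseteq\ncone(F,P)$.
\item The members of $\Sigma(P)$ are the faces of the normal cones at the vertices.
\end{itemize}

\subsection{Rearrangements}
We include a proof of the rearrangement inequality in the form that we need.

\begin{lem}\label{lem:rearr}
Let $E$ be a finite set and $\bbc,\bbw\in\R^E$. Then $\bbw$ has the largest dot product with $\bbc$ among all its rearrangements if and only if
\begin{equation}\label{eq:similar}
c_p\le c_q\quad\text{whenever}\quad w_p<w_q.
\end{equation}
\end{lem}

\begin{proof}
If $w_p<w_q$ and $c_p>c_q$, exchanging $w_p$ and $w_q$ increases $\bbc\cdot\bbw$. So every maximizer satisfies \eqref{eq:similar}. Conversely, assume \eqref{eq:similar}, and list $E$ by increasing $w_p$, breaking ties by increasing $c_p$. Both vectors become non-decreasing, so $\bbc\cdot\bbw$ is the dot product of the two sorted vectors. This number is the same for all rearrangements satisfying \eqref{eq:similar}, and one of them is a maximizer.
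\end{proof}

\section{Skewed binary partitions}\label{sec:sbp}

The two definitions in this section are those of \cite[Sections~4 and~5]{LT}.

\begin{defn}\label{def:sbp}
A \emph{skewed binary partition} is a tuple $\calB=(B_{-1},B_0,B_1,\dots,B_k)$, with $k\ge0$, of disjoint \emph{blocks} with union $[0,n]$, of which $B_1,\dots,B_k$ are nonempty. Some blocks are marked as \emph{homogeneous}, written with a superscript $\star$. The requirements are:
\begin{enumerate}[label=(S\arabic*)]
\item either $0\in B_0$, or else $0\in B_{-1}$, $|B_{-1}|\ge2$ and $B_0=\emptyset$;
\item $B_{-1}$ and all blocks with fewer than two elements are unmarked, and $B_0$ is marked if $|B_0|\ge2$.
\end{enumerate}
Write $p\preceq_\calB q$ if $p=q$, or $p$ lies in an earlier block than $q$, or both lie in one homogeneous block. With the convention $c_0=0$, put
\[
\ssigma_\calB=\{\bbc\in\R^n\mid c_p\le c_q\text{ whenever }p\preceq_\calB q\}.
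\]
Finally, $\type(\calB)$ is the list of the numbers $|B_j\setminus\{0\}|$ for $-1\le j\le k$. The entry for $B_0$ carries a superscript $\circ$ if $0\in B_0$, and the entry for a homogeneous $B_j$ with $j\ge1$ carries a superscript $\star$.
\end{defn}

Suppose that $\bbu$ has $m_0$ zeros and that its positive values $d_1<\dots<d_\ell$ occur $m_1,\dots,m_\ell$ times. Its \emph{multiplicity vector} is $\bbm=(m_0,\dots,m_\ell)$. For $0\le i\le n-m_0$, let $\bbu^{(i)}$ be the result of changing the $i$ smallest positive entries of $\bbu$ to zero. Let $\mu^{(i)}$ list the multiplicities of the positive values of $\bbu^{(i)}$, from the smallest value to the largest.

\begin{defn}\label{def:omega}
The set $\Omega_\bbm$ consists of the types
\[
\bba_i=\begin{cases}(m_0,\,0,\,m_1,\dots,m_\ell)&\text{if $i=0$ and $m_0>0$},\\
(m_0+i,\,0^\circ,\,\mu^{(i)})&\text{otherwise},\end{cases}
\qquad 0\le i\le n-m_0.
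\]
If $\calB=(B_{-1},\dots,B_k)$ has its type in $\Omega_\bbm$, then $\bbv_\calB\in\R^n$ is the point whose coordinates equal $0$ on $B_{-1}\setminus\{0\}$ and $d_{\ell-k+j}$ on $B_j$ for $1\le j\le k$.
\end{defn}

\begin{rem}\label{rem:unpack}
Let $\calB$ have type $\bba_i$, and put $\bbv=\bbv_\calB$. Apart from the element $0$, whose position is fixed by $i$, the blocks of $\calB$ are the sets on which $\bbv$ takes its different values. So $\calB\mapsto\bbv_\calB$ is a bijection from the partitions of type $\bba_i$ to the permutations of $\bbu^{(i)}$. The number of zeros of $\bbv$ determines $i$. No block is homogeneous, and $0$ comes before $B_1,\dots,B_k$. If $i>0$, then $0$ comes after all of $B_{-1}$; if $i=0$, nothing comes before it. Hence $\ssigma_\calB$ is cut out by the following inequalities, for $p,q\in[n]$:
\begin{equation}\label{eq:target}
c_p\le c_q\ \text{ if } v_p<v_q,\qquad
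c_p\ge0\ \text{ if } v_p>0,\qquad
c_p\le0\ \text{ if } v_p=0\text{ and }i>0.
\end{equation}
\end{rem}

\section{Face structure}\label{sec:faces}

Index the coordinates of $\R^{2n+1}$ by $E=[-n,n]$, and call the $n+1$ indices $p\le0$ \emph{spare}. Extend $\bbu$, and every linear functional $\bbc\in\R^n$, by zero on the spare indices. Thus $W$ is the set of rearrangements of $(u_p)_{p\in E}$, and $\pi(\bbw)=(w_1,\dots,w_n)$.

\subsection{Vertices and their normal cones}\label{sec:vertices}

\begin{proof}[Proof of Proposition~\ref{prop:projection}]
The $\bbu$-parking functions form the union of the boxes
\[
\{\bbx\in\R^n\mid 0\le x_p\le u_{\tau(p)}\text{ for all }p\in[n]\},
\]
where $\tau$ runs over the permutations of $[n]$. So $\pf(\bbu)$ is the convex hull of their corners. A corner is a permutation of $\bbu$ with some positive entries erased, that is, changed to zero. These are exactly the points $\pi(\bbw)$ with $\bbw\in W$, the erased entries being the positive spare entries of $\bbw$.
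\end{proof}

Since $\bbc\cdot\pi(\bbw)=\sum_{p\in E}c_pw_p$, Proposition~\ref{prop:projection} and Lemma~\ref{lem:rearr} give, for every $\bbw\in W$,
\begin{equation}\label{eq:key}
\ncone(\pi(\bbw),\pf(\bbu))=\{\bbc\in\R^n\mid c_p\le c_q\text{ for all $p,q\in E$ with }w_p<w_q\}.
\end{equation}

\begin{thm}[{Liu--Thawinrak \cite[Theorem~5.16]{LT}}]\label{thm:main}
The skewed binary partitions with type in $\Omega_\bbm$ correspond bijectively, under $\calB\mapsto\bbv_\calB$, to the vertices of $\pf(\bbu)$. For each such partition, $\ncone(\bbv_\calB,\pf(\bbu))=\ssigma_\calB$.
\end{thm}

\begin{proof}
Every vertex lies in $\pi(W)$, so consider any point $\bbv=\pi(\bbw)$ with $\bbw\in W$. The smallest spare entry of $\bbw$ is $0$, because $\bbw$ has at most $n$ positive entries. Let $\beta$ be the largest spare entry. By \eqref{eq:key}, the normal cone at $\bbv$ is cut out by the following inequalities, for $p,q\in[n]$:
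\begin{equation}\label{eq:cone}
c_p\le c_q\ \text{ if } v_p<v_q,\qquad
c_p\ge0\ \text{ if } v_p>0,\qquad
c_p\le0\ \text{ if } v_p<\beta.
\end{equation}

If $0<v_p<\beta$ for some $p$, then $c_p=0$ throughout this cone, and $\bbv$ is not a vertex. If there is no such $p$, then changing the zeros of $\bbv$ to $-1$ gives a vector satisfying all of \eqref{eq:cone} strictly, and $\bbv$ is a vertex.

Thus $\bbv$ is a vertex exactly when no erased entry exceeds a remaining positive entry, that is, when $\bbv$ is a permutation of some $\bbu^{(i)}$. In that case $\beta>0$ if and only if $i>0$, so \eqref{eq:cone} is \eqref{eq:target}. Both assertions now follow from Remark~\ref{rem:unpack}.
\end{proof}

\begin{ex}
Let $\bbu=(0,2,2,5)$. At $\bbv=(0,5,2,0)$ one entry $2$ has been erased, so $\beta=2$. The normal cone is $c_1,c_4\le0\le c_3\le c_2$, which is the cone of $(\{1,4\},\{0\},\{3\},\{2\})$. At $(0,0,2,0)$ we have $\beta=5$, which forces $c_3=0$, so this point is not a vertex.
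\end{ex}

\subsection{The whole normal fan}\label{sec:fan}

For a nonempty face $F$ of $\pf(\bbu)$, let $W_F=\{\bbw\in W\mid\pi(\bbw)\in F\}$. Define the \emph{range} of $p\in E$ to be the pair $(\alpha_p,\beta_p)$, where
\[
\alpha_p=\alpha_p(F)=\min_{\bbw\in W_F}w_p,\qquad \beta_p=\beta_p(F)=\max_{\bbw\in W_F}w_p.
\]
To compute the ranges, choose $\bbh\in\R^n$ whose set of maximizers on $\pf(\bbu)$ is $F$, and extend it by zero. List $E$ by increasing $h_p$, and number the \emph{places} in the list $-n,\dots,n$. Each \emph{level}, meaning each nonempty set $\{p\in E\mid h_p=t\}$, fills an interval of places. By Lemma~\ref{lem:rearr}, $\bbw\in W_F$ if and only if $w_p\le w_q$ whenever $h_p<h_q$. Equivalently, each level receives the entries $u_i$ indexed by its own places, in an arbitrary order. Therefore
\begin{equation}\label{eq:range}
(\alpha_p,\beta_p)=(u_a,u_b)\quad\text{if the level of $p$ fills the places }[a,b].
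\end{equation}
The spare indices lie in one level, so they all have the range of $0$. Some spare entry of each $\bbw$ vanishes, so $\alpha_0=0$.

\begin{prop}\label{prop:face}
For every nonempty face $F$ of $\pf(\bbu)$,
\[
\ncone(F,\pf(\bbu))=\{\bbc\in\R^n\mid c_p\le c_q\text{ for all $p,q\in[0,n]$ with }\alpha_p<\beta_q\}.
\]
\end{prop}

\begin{proof}
The left side is the intersection of the cones \eqref{eq:key} over $\bbw\in W_F$. For $p\ne q$, a single $\bbw\in W_F$ can give $p$ the first entry of its level and $q$ the last entry of its level. So some $\bbw\in W_F$ has $w_p<w_q$ exactly when $\alpha_p<\beta_q$. A negative index imposes the same inequalities as the index $0$.
\end{proof}

We now read off a skewed binary partition. Group the elements of $[0,n]$ according to their ranges, and order the groups lexicographically by range. Mark a group as homogeneous if it has at least two elements and its range has $\alpha<\beta$. By \eqref{eq:range},
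\[
h_p<h_q\quad\Longrightarrow\quad\alpha_p\le\beta_p\le\alpha_q\le\beta_q.
\]
So each group is a union of consecutive levels, with the negative indices omitted. Moreover, for $p\ne q$ we have $\alpha_p<\beta_q$ exactly when $p$ is in an earlier group than $q$ or both are in one homogeneous group.

Let $Z$ be the possibly empty set of elements of $[0,n]$ with range $(0,0)$. Since $\alpha_0=0$, no group other than $Z$ can precede the group of $0$. Put
\begin{equation}\label{eq:firsttwo}
(B_{-1},B_0)=\begin{cases}
(Z,\ \text{the group of }0)&\text{if }\beta_0>0,\\
(Z,\ \emptyset)&\text{if }\beta_0=0\text{ and }Z\ne\{0\},\\
(\emptyset,\ \{0\})&\text{if }Z=\{0\},
\end{cases}
\end{equation}
and let $B_1,\dots,B_k$ be the remaining groups in order. This is a skewed binary partition $\calB(F)$ that depends only on $F$, and Proposition~\ref{prop:face} says that
\begin{equation}\label{eq:BF}
\ncone(F,\pf(\bbu))=\ssigma_{\calB(F)}.
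\end{equation}
It remains to say which partitions occur.

\begin{defn}\label{def:adm}
For a skewed binary partition $\calB$, let $s_j=|(B_{-1}\cup\dots\cup B_j)\setminus\{0\}|$, and let $I_j=[s_{j-1}+1,s_j]$ for $1\le j\le k$. Call $\calB$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $0\in B_{-1}$ exactly when $s_0>0$ and $u_{s_0}=0$;
\item\label{A2} $\bbu$ is not identically zero on $I_1$ (if $k\ge1$), and is not constant on $I_j\cup I_{j+1}$ for any $1\le j<k$;
\item\label{A3} for $1\le j\le k$, the block $B_j$ is homogeneous exactly when $\bbu$ is not constant on $I_j$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:same}
These are conditions (1)--(3) of \cite[Proposition~5.20]{LT}, which are stated there with the partial sums $t_i=m_0+\dots+m_i$. Indeed, \ref{A1} says that $0\in B_{-1}$ exactly when $0<s_0\le m_0$. Condition \ref{A2} says that $s_1>m_0$ (if $k\ge1$) and that each interval $[t_{i-1}+1,t_i]$, $i\in[\ell]$, contains at most one $I_j$. Given this, \ref{A3} says that $B_j$ is unmarked exactly when $I_j$ lies in such an interval. In particular, admissibility depends only on $\bbm$ and $\type(\calB)$.
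\end{rem}

\begin{thm}\label{thm:fan}
The map $F\mapsto\calB(F)$ is a bijection from the nonempty faces of $\pf(\bbu)$ to the admissible partitions. Hence $\calB\mapsto\ssigma_\calB$ is a bijection from the admissible partitions to $\Sigma(\pf(\bbu))$.
\end{thm}

\begin{proof}
The first map is injective by \eqref{eq:BF}, since a face is determined by its normal cone.

Consider $\calB(F)$. In the list above, $B_{-1}\cup B_0$ and the negative indices together fill the places $[-n,s_0]$, and $B_j$ fills the places $I_j$ for $j\ge1$. By \eqref{eq:range},
\begin{equation}\label{eq:blockranges}
0\text{ has range }(0,u_{s_0}),\qquad B_j\text{ has range }(u_{s_{j-1}+1},u_{s_j})\quad(j\ge1).
\end{equation}
Now \ref{A1} follows from \eqref{eq:firsttwo}. Condition \ref{A2} holds because the ranges of $B_1,\dots,B_k$ differ from each other and from $(0,0)$. Condition \ref{A3} is the rule for marking groups.

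Conversely, let $\calB$ be admissible. Put $h_p=j$ for $p\in B_j\setminus\{0\}$, $-1\le j\le k$, and let $F$ be the face maximizing $\bbh$. The levels are $B_{-1}\setminus\{0\}$ (if nonempty), $B_0\cup[-n,0]$, and $B_1,\dots,B_k$. By \eqref{eq:range}, the first has range $(0,0)$ and the others have the ranges \eqref{eq:blockranges}. Consecutive levels have equal ranges only if $\bbu$ is constant on all their places. So by \ref{A2} each of $B_1,\dots,B_k$ is a whole group, and by \ref{A3} it receives the correct mark. By \ref{A1}, we have $\beta_0=u_{s_0}=0$ exactly when $0\in B_{-1}$ or $s_0=0$, so \eqref{eq:firsttwo} returns the given pair $(B_{-1},B_0)$. Thus $\calB(F)=\calB$.
\end{proof}

\begin{ex}
Let $\bbu=(0,2,2,5)$ and $\bbh=(0,1,1,-1)$. The index $4$ has range $(0,0)$, the indices $0,1$ have range $(0,2)$, and the indices $2,3$ have range $(2,5)$. The face is a rectangle with partition $(\{4\},\{0,1\}^\star,\{2,3\}^\star)$ and normal cone $c_4\le0=c_1\le c_2=c_3$.
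\end{ex}

\subsection{Consequences}

Liu and Thawinrak phrase the face poset in terms of contractions. A partition $\calC$ is a \emph{contraction} of $\calB$ if $\preceq_\calC$ arises from $\preceq_\calB$ by repeatedly contracting an edge of the Hasse diagram on the equivalence classes. They write $\sbp(\bbm)$ for the set of skewed binary partitions that are contractions of one with type in $\Omega_\bbm$, ordered by contraction. The translation into cones is due to Postnikov, Reiner and Williams \cite[Proposition~3.5]{PRW}; we recall the argument.

\begin{lem}\label{lem:dict}
A skewed binary partition is determined by its cone. Moreover, $\ssigma_\calC$ is a face of $\ssigma_\calB$ if and only if $\calC$ is a contraction of $\calB$.
\end{lem}

\begin{proof}
Any preorder $\preceq$ on $[0,n]$ has a cone as in Definition~\ref{def:sbp}. If $p\not\preceq q$, the indicator function of $\{t\mid p\preceq t\}$, shifted to vanish at $0$, lies in the cone and has $c_p>c_q$. So the cone determines the preorder. The preorder $\preceq_\calB$ determines the nonempty blocks, their order and their marks, since two elements share a block exactly when they are equivalent or incomparable. It also determines the indexing, since the block containing $0$ is $B_{-1}$ exactly when it is unmarked and has at least two elements.

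The cone of a preorder with $r$ classes has dimension $r-1$, as one sees from a linear extension of the classes. Within its span it is cut out by one inequality for each edge of the Hasse diagram. Making one of these an equality gives the cone of the contracted preorder, which has $r-1$ classes. So the facets are the cones of the one-edge contractions, and every proper face is reached by repeatedly passing to a facet.
\end{proof}

\begin{cor}[{\cite[Corollary~5.18 and Proposition~5.20]{LT}}]\label{cor:sbp}
The members of $\sbp(\bbm)$ are the admissible partitions, and $\calB\mapsto\ssigma_\calB$ is a poset isomorphism $\sbp(\bbm)\to\Sigma(\pf(\bbu))$. In particular, the poset of nonempty faces of $\pf(\bbu)$ is dual to $\sbp(\bbm)$ and depends only on $\bbm$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:dict}, $\calB\in\sbp(\bbm)$ if and only if $\ssigma_\calB\in\Sigma(\pf(\bbu))$. By Theorem~\ref{thm:fan} and the same lemma, this holds if and only if $\calB$ is admissible. The orders agree because, within a fan, one cone is contained in another exactly when it is a face of it.
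\end{proof}

The ranges also give a direct test for inclusion of faces.

\begin{cor}
For nonempty faces $F$ and $G$ of $\pf(\bbu)$, we have $F\subseteq G$ if and only if $\alpha_p(G)\le\alpha_p(F)$ and $\beta_p(F)\le\beta_p(G)$ for all $p\in[0,n]$.
\end{cor}

\begin{proof}
If $F\subseteq G$, then $W_F\subseteq W_G$, which gives the inequalities. Conversely, if they hold, every constraint in Proposition~\ref{prop:face} for $F$ is also a constraint for $G$. So $\ncone(G,\pf(\bbu))\subseteq\ncone(F,\pf(\bbu))$, and $F\subseteq G$.
\end{proof}

Finally, we recover the relation to the stellahedron $\pf(1,2,\dots,n)$; see \cite{EHL} for the corresponding fact about polymatroids.

\begin{cor}[{\cite[Proposition~1.1]{LT}}]
The fan $\Sigma(\pf(\bbu))$ coarsens $\Sigma(\pf(1,2,\dots,n))$.
\end{cor}

\begin{proof}
Let $\bbu'=(1,\dots,n)$, extended by zero. Write a vertex of $\pf(\bbu')$ as $\pi(\bbw')$, where $w'_p=u'_{\tau(p)}$ for a permutation $\tau$ of $E$, and put $w_p=u_{\tau(p)}$. Since $u_i<u_j$ implies $u'_i<u'_j$, formula \eqref{eq:key} gives
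\[
\ncone(\pi(\bbw'),\pf(\bbu'))\subseteq\ncone(\pi(\bbw),\pf(\bbu)).
\]
So each maximal cone of $\Sigma(\pf(\bbu'))$ lies in a cone of $\Sigma(\pf(\bbu))$. As both fans are complete, the second coarsens the first.
\end{proof}

\end{document}
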